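\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\lb}{\underline{b}}
\newcommand{\ub}{\overline{b}}
\newcommand{\bF}{\bm{F}}
\newcommand{\bE}{\bm{E}}
\newcommand{\Ex}{\operatorname{\mathbf E}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Learning Exact Equilibrium Outcomes in First Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The outcome of a first price auction depends on the prior through the bidders' equilibrium strategies. Fu and Lin (2020) showed that polynomially many samples from the prior suffice to learn approximate equilibria. We determine how many are needed to learn what happens at the exact equilibrium. For any $n\ge2$ bidders with arbitrary independent values in $[0,1]$, we show that $(1/\eps)^{\Theta(1/\eps)}$ samples are necessary and sufficient to estimate the equilibrium revenue, welfare, or price distribution within $\eps$. The upper bound does not depend on $n$, and is attained by the equilibrium of the empirical product distribution. An exponential lower bound persists for two bidders with bounded densities and monotone hazard rates. We also obtain the sharp modulus of continuity of equilibrium revenue: changing the prior by $\tau$ in total variation moves it by $\Theta(\log\log(1/\tau)/\log(1/\tau))$ in the worst case. In contrast, polynomially many samples suffice to learn a reserve price whose exact equilibrium revenue is nearly optimal among all reserve prices.
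\end{abstract}

\section{Introduction}

Auction theory evaluates a mechanism by its performance at equilibrium. A seller who forecasts her revenue and a regulator who measures the efficiency of a market both ask what happens when the bidders best respond to one another. In a truthful auction the equilibrium strategies are known in advance, so the answer is the expectation of a known function of the values, and $O(1/\eps^2)$ samples estimate it within $\eps$. In the First Price Auction (FPA), the strategies themselves move with the prior, and for asymmetric bidders they generally have no closed form. How accurately must one know the prior to predict the outcome?

\citet{FL20} gave a positive answer for approximate equilibria. With $n$ bidders and $\tilde O(n/\eps^2)$ samples, the monotone approximate equilibria on the empirical product distribution are approximate equilibria on the true prior, and conversely. This guarantees that no bidder gains much by deviating. It leaves open whether the learned equilibrium is close to the true one, and hence whether its revenue or welfare is a good forecast. \citet{Leb02} proved that equilibria depend continuously on the prior, but gave no rate.

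We settle this question, and the answer is exponential. Our main result is that
\[
(1/\eps)^{\Theta(1/\eps)}
\]
samples are necessary and sufficient to learn the revenue, the welfare, or the price distribution at the exact equilibrium (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Equivalently, the best worst-case error with $m$ samples is $\Theta(\log\log m/\log m)$. The bounds hold for every $n\ge 2$, with constants independent of $n$. The priors may have atoms, gaps and different supports.

\paragraph{Approximate and Exact Equilibria.}
In general games, an approximate equilibrium can be far from every exact one \citep{EY10}. Our lower bound exhibits a large gap in the most standard non-truthful auction: with two bidders, a $\tau$-Bayes Nash equilibrium can misstate the revenue by $\Omega(\log\log(1/\tau)/\log(1/\tau))$ (Corollary~\ref{cor:modulus}). Multiplicity of equilibria is not the cause, as all exact equilibria have the same revenue.

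\paragraph{Our Techniques.}
The upper bound rests on a comparison between two equilibria that are both consistent with the samples (Lemma~\ref{lem:compare}). Any winning probability achieved by a bid in one of them can be achieved in the other by bidding $5\mu/z$ more, where $z$ is the quantile of that bid in the price distribution and $\mu$ is a small parameter.

There are two steps. First, suppose that at some bid all bidders find one equilibrium easier to win than the other, even after the bids in the latter are raised by $\mu$. We show that this advantage persists at all lower bids, and is impossible at the lowest one. Along the way two bidders must shade their bids by at least $\mu$, so probabilities fall by a factor of at most $e^{2/\mu}$. This determines the accuracy to which the prior must be known. Second, we descend from the highest bid, with a shift that grows as $z$ falls. In both steps sampling errors enter only through products of bid distributions, which removes the dependence on $n$.

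\paragraph{Lower Bound.}
Consider a strong bidder who is indifferent over an interval of bids when her weak opponent bids truthfully. If she is surely strong, she outbids every weak type. Now let her have a lower value with a tiny probability $\gamma$. The logarithm of her bid distribution falls at a rate inverse to her opponent's shading, and it must fall to about $\ln\gamma$ across the interval. The shading is therefore of order $1/\ln(1/\gamma)$, and the highest bid drops by as much. Types that never appear in the samples thus move the price of almost every sale. An exponential bound holds even for monotone hazard rate priors with bounded densities (Proposition~\ref{prop:smooth}). By comparison, the revenue optimal auction is learnable from $\tilde O(n/\eps^2)$ samples \citep{GHZ19}.

\paragraph{Auctions with Reserve Prices.}
Optimizing an FPA is much easier than predicting it. A reserve price that binds with probability $\eps$ cuts off the unstable low bids. We use this to learn, from $\tilde O(\eps^{-8})$ samples, a nearly optimal reserve for arbitrary asymmetric bidders, with revenue evaluated at the exact equilibrium (Theorem~\ref{thm:reserve}).

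\paragraph{Additional Related Works.}
\citet{MR03} and \citet{Leb99,Leb06} proved uniqueness of equilibrium under conditions at the bottom of the supports, and \citet{SWZ20} proved it for finite supports. The idea that an ordering between two solutions persists toward lower bids comes from this literature, and our use of a translate is in the spirit of the geometric argument of \citet{Leb06}. The structural facts in Section~\ref{sec:prelim} are essentially known \citep{MR00,MR03,JL22}; we prove them in the form we need. An indifferent strong bidder also drives the inefficiency examples of \citet{HHT14} and \citet{JL22}.

\citet{FGHLP21} and \citet{CP23} studied the computation of approximate equilibria from known priors. \citet{FG11} showed that the backward shooting method for solving the equilibrium equations is unstable; our lower bound concerns the equilibrium itself. \citet{CDIZ22} studied the inverse problem of recovering priors from winning bids. \citet{JLX23} learned reserves in second price auctions, and \citet{FLSY21} optimized first price reserves against fixed bid responses.

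\section{Preliminaries on Auctions}
\label{sec:prelim}

\paragraph{Auctions.}
There are $n\ge2$ risk neutral bidders and one item. The values are drawn from a prior $\bF=\prod_iF_i$ on $[0,1]^n$. We identify a distribution with its right-continuous CDF, and write $w_i$ for the smallest point in the support of $F_i$. The seller has a reserve price $r\in[0,1]$. If some bid is at least $r$, a highest bidder wins and pays her bid. The tie-breaking rule is arbitrary, and may depend on the values.

\paragraph{Strategies and Equilibrium.}
A strategy is a joint distribution of a value $v_i\sim F_i$ and a bid $b_i$. As usual, bidders do not overbid: $0\le b_i\le v_i$. A bidder whose value is at least $r$ bids at least $r$.

\begin{defn}
A strategy profile is a \emph{$\tau$-Bayes Nash equilibrium} ($\tau$-BNE) if, with probability one, each bidder's bid maximizes her interim utility up to an additive $\tau$. An \emph{equilibrium} is a $0$-BNE.
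\end{defn}

\begin{thm}[\citealp{Leb96,MR00}]
\label{thm:exist}
If ties go to a bidder of highest value, an equilibrium exists for every prior and reserve.
\end{thm}

Fix an equilibrium $\sigma$, with expected revenue $\Rev(\sigma)$ and expected welfare $\SW(\sigma)$. Let $G_i$ be the distribution of $b_i$. For $t\ge r$ and $i\in\{0,1,\dots,n\}$, define
\[
x_i(t)=\prod_{l\in[n]\setminus\{i\}}G_l(t),\qquad Z(t)=x_0(t).
\]
For a bidder $i$, $x_i(t)$ is her probability of winning with bid $t$ if she wins all ties. The function $Z$ is the distribution of the \emph{price} $P=\max\{r,b_1,\dots,b_n\}$. Let $\lb$ and $\ub$ be the smallest and largest points in its support. Bidder $i$'s best-response utility is
\[
U_i(v)=\sup_{t\ge r}\,(v-t)^+x_i(t).
\]

\begin{prop}
\label{prop:structure}
Every equilibrium has a bidder $k$, called its \emph{anchor}, for which the following hold.
\begin{enumerate}
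\item[(a)] On $(\lb,\infty)$, every $G_i$ is continuous, and $1/x_i$ is convex for $0\le i\le n$.
\item[(b)] Let $\Gamma_i$ be the set of pairs $(v,b)$ with $v\in[w_i,1]$ and $b\in[0,v]$ such that, if $v>\lb$, then $b\ge\lb$ (strictly if $i\neq k$) and $(v-b)x_i(b)=U_i(v)$. With probability one, $(v_i,b_i)\in\Gamma_i$, and if $v_i>\lb$ the bidder wins with probability exactly $x_i(b_i)$.
\item[(c)] For $i\ne k$, $x_i$ vanishes on $[r,\lb)$. If $x_k$ is not identically zero there, then $w_k>\lb$ and
\begin{equation}
\label{eq:anchor}
x_k(t)\le x_k(\lb)\,\frac{w_k-\lb}{w_k-t}\qquad\text{for } t\in[r,\lb).
\end{equation}
\end{enumerate}
\end{prop}

Write $\partial^+$ for the right derivative. For $t>\lb$ let
\[
\lambda_i(t)=\partial^+\ln x_i(t),\qquad \varphi_i(t)=t+1/\lambda_i(t)\in(t,\infty].
\]
Thus $\varphi_i(t)$ is the value for which the bid $t$ satisfies the first order condition. If $x_k$ is not identically zero on $[r,\lb)$, then on that interval we set $\varphi_k(t)=w_k$ and let $\bar x_k(t)$ be the right hand side of \eqref{eq:anchor}. In all other cases $\bar x_i(t)=x_i(t)$. Each $\bar x_i$ is nondecreasing and at least $x_i$. On the interval where it is positive, it is continuous, and $\partial^+\ln\bar x_i(t)=1/(\varphi_i(t)-t)$ for $t\neq\lb$.

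\begin{prop}
\label{prop:marginal}
In every equilibrium, the following hold.
\begin{enumerate}
\item[(a)] Let $t>\lb$ and $(v,b)\in\Gamma_i$. If $v<\varphi_i(t)$ then $b\le t$, and if $v>\varphi_i(t)$ then $b>t$. If $\varphi_i(t)$ is finite, $t$ maximizes $(\varphi_i(t)-s)x_i(s)$ over $s\ge\lb$.
\item[(b)] For distinct bidders $i$ and $j$, $\lambda_i\le\lambda_0\le\lambda_i+\lambda_j$.
\item[(c)] For $0\le i\le n$, $\varphi_i\le1$ on $(\lb,\ub)$, and $\bar x_i(s-d)\le(1-d)\,\bar x_i(s)$ whenever $r\le s-d\le s\le\ub$.
\end{enumerate}
\end{prop}

\noindent Both propositions are proved in Appendix~\ref{app:prelim}.

\section{Sample Complexity of Equilibrium Outcomes}
\label{sec:main}

We have $m$ independent samples from $\bF$. Let $E_i$ be the uniform distribution over bidder $i$'s sampled values, and call $\bE=\prod_iE_i$ the \emph{empirical product distribution}. The two lemmas in this section allow any reserve; everywhere else in the section $r=0$.

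\begin{defn}
An algorithm \emph{$(\eps,\delta)$-learns the equilibrium revenue with $m$ samples} if, for every prior and every equilibrium $\sigma$ on it, its output is within $\eps$ of $\Rev(\sigma)$ with probability at least $1-\delta$. Learning the welfare is defined in the same way, as is learning the price distribution, with error measured by the Wasserstein distance $\int_0^1|Z(t)-Z'(t)|\dd t$.
\end{defn}

Throughout, primed symbols refer to a second equilibrium $\sigma'$, and never to derivatives.

\subsection{Upper Bound on Sample Complexity}

The algorithm reports the outcome of an equilibrium on $\bE$.

\begin{thm}
\label{thm:upper}
For $\eps,\delta\in(0,\frac12)$ there is $M=(1/\eps)^{O(1/\eps)}\log(1/\delta)$ such that the following holds for all $n\ge2$ and $m\ge M$. Let $\sigma$ be an equilibrium on $\bF$. With probability at least $1-\delta$, every equilibrium $\sigma'$ on $\bE$ satisfies
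\[
\int_0^1|Z(t)-Z'(t)|\dd t\le\eps,\qquad |\Rev(\sigma)-\Rev(\sigma')|\le\eps,\qquad|\SW(\sigma)-\SW(\sigma')|\le\eps.
\]
\end{thm}

\subsubsection{Comparing Equilibria That Fit the Samples}

To compare equilibria on different priors, we let the sampled types play in both.

\begin{defn}
\label{def:fit}
An equilibrium \emph{$\zeta$-fits} a product distribution $\bE$ if for each bidder $i$ there is a distribution on $\Gamma_i$, with value marginal $E_i$ and some bid marginal $Q_i$, such that
\[
\Big|\prod_{l\ne i}Q_l(t)-x_i(t)\Big|\le\zeta\qquad\text{for all } t\ge r \text{ and } 0\le i\le n.
\]
\end{defn}

Every equilibrium $0$-fits its own prior.

\begin{lemma}
\label{lem:fit}
A fixed equilibrium on $\bF$ $\zeta$-fits the empirical product distribution with probability at least $1-\delta$, once $m\ge C\zeta^{-2}\log(2/(\zeta\delta))$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
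For the analysis, draw an equilibrium bid independently for each sampled value. Almost surely, bidder $i$'s pairs lie in $\Gamma_i$; take the uniform distribution over them. Then $\prod_iQ_i$ is an empirical product distribution for $\prod_iG_i$.

Consider the indicators of the events $\{\max_{l\ne i}b_l\le t\}$, for all $t$ and $0\le i\le n$. Given $p$ bid vectors, mark one highest coordinate in each. All unmarked indices $i$ behave like $i=0$, and each index yields at most $p+1$ labelings. So there are at most $(p+1)^2$ labelings, and the class has pseudo-dimension at most $5$. For any class of $[0,1]$-valued functions of constant pseudo-dimension, the stated number of samples makes all expectations on the empirical product distribution accurate within $\zeta$, with probability $1-\delta$ \citep[Theorem 3.6 and Lemma 3.10]{FL20}.
\end{proof}

The next lemma is the technical core of the paper. Its proof is in Appendix~\ref{app:compare}.

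\begin{lemma}[Comparison]
\label{lem:compare}
There is an absolute constant $c>0$ with the following property. Let $\sigma$ and $\sigma'$ be equilibria, possibly on different priors, with reserves $r\le r'$. Let
\[
0<\gamma\le\mu\le c,\qquad \gamma\le\max\{\mu e^{-2/\mu},\,Z'(r')\},\qquad \zeta\le c\mu^3\gamma.
\]
If $\sigma$ and $\sigma'$ both $\zeta$-fit the same product distribution, then for $0\le i\le n$ and all $t\ge r'$ with $Z'(t)>0$,
\[
x_i\Big(t+\frac{5\mu}{Z'(t)}\Big)\ge x_i'(t).
\]
\end{lemma}

Let $p(z)=\min\{t\ge r:Z(t)\ge z\}$ be the quantile function of the price. Taking $i=0$ and $t=p'(z)$ gives
\begin{equation}
\label{eq:quantile}
p(z)\le p'(z)+\min\{1,5\mu/z\}\qquad\text{for } z\in(0,1].
\end{equation}
The error term integrates to
\begin{equation}
\label{eq:eps0}
\eps_0(\mu)=5\mu\Big(1+\ln\frac1{5\mu}\Big).
\end{equation}
For two equilibria on the same prior we may take $\zeta=0$ and let $\mu\to0$, which gives $p\le p'$ whenever $r\le r'$. In particular, the prior and the reserve determine the price distribution.

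\subsubsection{Proof of Theorem~\ref{thm:upper}}

Choose $\mu=\Theta(\eps/\log(1/\eps))$ so that $\mu\le c$ and $\eps_0=\eps_0(\mu)\le\eps/4$. Let $\gamma=\mu e^{-2/\mu}$ and $\zeta=c\mu^3\gamma$. By Lemma~\ref{lem:fit}, $e^{O(1/\mu)}\log(1/\delta)$ samples ensure that $\sigma$ $\zeta$-fits $\bE$ with probability $1-\delta/2$. This is the claimed number of samples. Since $\sigma'$ $0$-fits $\bE$, Lemma~\ref{lem:compare} applies in both directions. By \eqref{eq:quantile}, $\int|Z-Z'|=\int|p-p'|\le\eps_0$, which also bounds the difference in revenue.

Welfare is revenue plus total utility, so it remains to compare $W=\sum_i\Ex_{F_i}[U_i]$ with $W'=\sum_i\Ex_{E_i}[U_i']$. For $(v,b)\in\Gamma_i$ we claim that
\begin{equation}
\label{eq:utility}
U_i(v)-U_i'(v)\le h_i(v,b):=\mathbf 1[v>\lb]\;x_i(b)\min\{1,5\mu/Z(b)\}.
\end{equation}
If $v\le\lb$, then $U_i(v)=0$ by Proposition~\ref{prop:structure}(c). Otherwise $U_i(v)=(v-b)x_i(b)\le x_i(b)$, and when $Z(b)>0$, Lemma~\ref{lem:compare} shows that bidding $5\mu/Z(b)$ more in $\sigma'$ wins at least as often. This proves \eqref{eq:utility}.

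A bidder with $v>\lb$ wins with probability $x_i(b)$, and then $P=b$. As $Z(P)$ stochastically dominates a uniform variable,
\[
\sum_i\Ex[h_i(v_i,b_i)]\le\Ex[\min\{1,5\mu/Z(P)\}]\le\eps_0.
\]
Let $\hat W=\sum_i\Ex_{E_i}[U_i]$. The same argument with the equilibria exchanged gives $W'-\hat W\le\eps_0$. By \eqref{eq:utility}, $\hat W-W'\le\hat H$, where $\hat H$ is the sum over $i$ of the average of $h_i$ on the pairs drawn in Lemma~\ref{lem:fit}. Both $m\hat W$ and $m\hat H$ are sums of independent $[0,1]$ variables, with means $mW\le m$ and at most $m\eps_0$ respectively. By the Chernoff bound, $|\hat W-W|\le\eps_0$ and $\hat H\le2\eps_0$, except with probability $3e^{-m\eps_0^2/3}\le\delta/2$. Thus $|W-W'|\le3\eps_0$, and the welfares differ by at most $4\eps_0\le\eps$. \qed

\subsection{Lower Bound on Sample Complexity}

The upper bound is tight up to the constant in the exponent.

\begin{thm}
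\label{thm:lower}
For all $n\ge2$ and all sufficiently small $\eps$, any algorithm that $(\eps,\frac13)$-learns the equilibrium revenue, welfare, or price distribution needs at least $(1/\eps)^{1/(60\eps)}$ samples. This holds under every tie-breaking rule.
\end{thm}

\begin{proof}
It suffices to take $n=2$, as any other bidders can have value $0$. Let $F_2(v)=\frac1{8(1-v)}$ on $[0,\frac12]$, with the remaining mass $\frac34$ at the value $\frac78$. For $\theta\in(0,\frac18]$, let bidder 1 have value $\frac12$ with probability
\[
\gamma_\theta=\frac{\theta}{3+4\theta}\Big(\frac{1+2\theta}2\Big)^{1+1/\theta}\le\frac12\cdot2^{-1/\theta},
\]
and value $1$ otherwise. Call this prior $\bF^\theta$. Put $t_1=\frac\theta{1+2\theta}$, $t_2=\frac{1-\theta}2$ and $t_3=\frac{7-\theta}8$, and consider the following bid distributions and the functions $\varphi_i$ they induce.
\[
\renewcommand{\arraystretch}{1.7}
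\begin{array}{lccc}
\toprule
 & 0\le t<t_1 & t_1\le t<t_2 & t_2\le t<t_3\\
\midrule
G_1(t) & \gamma_\theta\,t/t_1 & \gamma_\theta\big(\frac{1-t_1}{1-t}\big)^{1+1/\theta} & \frac{\theta}{7-8t}\\
G_2(t) & \frac1{8(1-2t)} & \frac{1+\theta}{8(1-t)} & \frac{1+\theta}{8(1-t)}\\
\varphi_1(t) & \frac12 & 1 & 1\\
\varphi_2(t) & 2t & \frac{t+\theta}{1+\theta} & \frac78\\
\bottomrule
\end{array}
\]
Both $G_i$ are continuous on $[0,t_3]$ and reach $1$ at $t_3$, and both $\varphi_i$ are nondecreasing. Draw $b_i\sim G_i$ and set $v_i=\varphi_i(b_i)$. The values have the required distributions, because $G_1(t_1)=\gamma_\theta$, $G_2=F_2\circ\varphi_2$ on $[0,t_2)$, and $G_2(t_2)=\frac14$. The derivative of $(v-t)x_i(t)$ has the sign of $v-\varphi_i(t)$, so every bid maximizes this expression. Ties have probability zero since $G_1$ has no atom. We therefore have an equilibrium $\sigma_\theta$ under every tie-breaking rule.

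Its revenue is $\frac78-\int_0^{7/8}G_1G_2\dd t$. On $[0,t_2]$ we have $G_1\le\theta$, and on $[t_2,t_3]$ we have $G_1(1-G_2)\le\theta$. Since $\frac78-t_3=\frac\theta8$,
\begin{equation}
\label{eq:revtheta}
\Rev(\sigma_\theta)=\frac78-\int_{t_2}^{t_3}\frac{\theta\dd t}{7-8t}+O(\theta)=\frac78-\frac\theta8\ln\frac1\theta+O(\theta).
\end{equation}
Bidder 1 has utility $\frac{1+\theta}8$ at value $1$, and bidder 2 has utility at most $\frac\theta8$. Hence $\SW(\sigma_\theta)=\Rev(\sigma_\theta)+\frac18+O(\theta)$.

Take $\theta=40\eps/\ln(1/\eps)$. The revenues of $\sigma_\theta$ and $\sigma_{\theta/2}$ differ by $\frac\theta{16}\ln\frac1\theta-O(\theta)>2\eps$, and so do the welfares. The Wasserstein distance between the prices is at least the difference in revenue. A learning algorithm therefore distinguishes $\bF^\theta$ from $\bF^{\theta/2}$ with probability $\frac23$. These priors are within $2^{-1/\theta}$ in total variation, so $m\ge\frac13\,2^{1/\theta}\ge(1/\eps)^{1/(60\eps)}$ for small $\eps$.
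\end{proof}

Exponentially many samples remain necessary without atoms or gaps. The following is proved in Appendix~\ref{app:smooth}.

\begin{prop}
\label{prop:smooth}
Any algorithm that $(\eps,\frac13)$-learns the equilibrium revenue needs $2^{\Omega(1/\eps)}$ samples, even for two bidders whose values have nondecreasing densities, bounded by $8$, on intervals. Such distributions have monotone hazard rates.
\end{prop}

Together, the two theorems determine how sensitive the equilibrium is to the prior.

\begin{corollary}
\label{cor:modulus}
As $\tau\to0$, the largest difference in equilibrium revenue between two priors at total variation distance at most $\tau$ is
\[
\Theta\Big(\frac{\log\log(1/\tau)}{\log(1/\tau)}\Big),
\]
uniformly in $n\ge2$. The same holds for welfare. Moreover, some prior has a $\tau$-BNE whose revenue differs from the equilibrium revenue by this order.
\end{corollary}

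\begin{proof}
Couple $m=\lfloor1/(4\tau)\rfloor$ samples from the two priors so that they coincide with probability at least $\frac34$. Theorem~\ref{thm:upper}, with $\delta=\frac14$ and $\eps=O(\log\log m/\log m)$, shows that with positive probability a single estimate is within $\eps$ of both outcomes. For the lower bound, use $\bF^\theta$ and $\bF^{\theta/2}$ with $\theta=1/\log_2(1/\tau)$. These priors have the same supports and are within $\tau/2$ of each other. So the bidding rules of $\sigma_{\theta/2}$ form a $\tau$-BNE on $\bF^\theta$, with revenue within $\tau$ of $\Rev(\sigma_{\theta/2})$. Now apply \eqref{eq:revtheta}.
\end{proof}

\section{Auctions with Reserve Prices}
\label{sec:reserve}

Let $\Rev(\bF,r)$ be the equilibrium revenue with reserve $r$. By Theorem~\ref{thm:lower}, this function of $r$ cannot be learned uniformly from polynomially many samples. It can nevertheless be maximized.

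\begin{thm}
\label{thm:reserve}
For any $n\ge2$ and any prior $\bF$, $\tilde O(\eps^{-8})\log(2/\delta)$ samples suffice to find, with probability at least $1-\delta$, a reserve $\hat r$ such that
\[
\Rev(\bF,\hat r)\ge\sup_r\Rev(\bF,r)-\eps,
\]
together with an estimate of $\Rev(\bF,\hat r)$ that is accurate within $\eps$.
\end{thm}

\begin{proof}
We obtain error $7\eps$, assuming that $1/\eps\ge2$ is an integer. Let $H=\prod_iF_i$ be the CDF of the highest value. The item is unsold with probability $H(r-)$, and in that event $P=r$. Thus
\[
\Rev(\bF,r)=\Ex[P]-rH(r-)=\int_{H(r-)}^1p(z)\dd z.
\]
We saw after Lemma~\ref{lem:compare} that $p$ is nondecreasing in the reserve. So for $r\le r'$,
\begin{equation}
\label{eq:raise}
\Rev(\bF,r)\le\Rev(\bF,r')+H(r'-)-H(r-).
\end{equation}

Use a first batch of $O(\eps^{-2}\log(2/\delta))$ samples to get an empirical CDF $\hat H$ that is uniformly within $\eps$ of $H$ with probability $1-\delta/2$. For $j=2,\dots,1/\eps$, let $r_j=\min\{v:\hat H(v)\ge j\eps\}$. Then $H(r_j)\ge(j-1)\eps$ and $H(r_j-)\le(j+1)\eps$. By \eqref{eq:raise}, rounding a reserve up to the next $r_j$ loses at most $3\eps$. A reserve above all the $r_j$ earns at most $\eps$. So some $r_j$ is optimal within $3\eps$.

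Choose $\mu=\Theta(\eps/\log(1/\eps))$ with $\mu\le c$ and $\eps_0(\mu)\le\eps$, and let $\zeta=c\mu^4$. Form $\bE$ from a second batch of $O(\zeta^{-2}\log(1/(\eps\delta)))$ samples. By Lemma~\ref{lem:fit} and a union bound, with probability $1-\delta/2$ an equilibrium on $\bF$ with reserve $r_j$ $\zeta$-fits $\bE$ for every $j$. The same argument, applied to values, lets us also assume that $|\prod_iE_i(v)-H(v)|\le\zeta$ for all $v$.

Since nobody overbids, the equilibria on $\bF$ and on $\bE$ with reserve $r_j$ both have $Z(r_j)\ge\eps-\zeta\ge\mu$. Lemma~\ref{lem:compare} therefore applies in both directions with $\gamma=\mu$, and gives
\[
|\Rev(\bE,r_j)-\Rev(\bF,r_j)|\le\eps_0(\mu)+\zeta\le2\eps.
\]
The $r_j$ that maximizes $\Rev(\bE,r_j)$ is thus optimal within $7\eps$.
\end{proof}

\section{Conclusion}

We showed that the exact equilibrium outcome of a first price auction can be learned for all independent bounded priors, and that the cost is $(1/\eps)^{\Theta(1/\eps)}$ samples. Small incentives to deviate and accurate predictions are therefore very different guarantees. The difficulty comes from rare low types, and a seller who may set a reserve can avoid it.

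We have not optimized the exponent in Theorem~\ref{thm:reserve}, and its best value is open. Our upper bound covers equilibria that fit the samples. We do not know whether every $\tau$-BNE has revenue within the bound of Corollary~\ref{cor:modulus} of the exact equilibrium.

\begin{thebibliography}{99}
\small
\bibitem[Chen and Peng(2023)]{CP23} X.~Chen and B.~Peng. Complexity of equilibria in first-price auctions under general tie-breaking rules. In \emph{STOC}, 2023.
\bibitem[Cherapanamjeri et~al.(2022)]{CDIZ22} Y.~Cherapanamjeri, C.~Daskalakis, A.~Ilyas, and M.~Zampetakis. Estimation of standard auction models. In \emph{EC}, 2022.
\bibitem[Etessami and Yannakakis(2010)]{EY10} K.~Etessami and M.~Yannakakis. On the complexity of Nash equilibria and other fixed points. \emph{SIAM Journal on Computing}, 39, 2010.
\bibitem[Feng et~al.(2021)]{FLSY21} Z.~Feng, S.~Lahaie, J.~Schneider, and J.~Ye. Reserve price optimization for first price auctions. In \emph{ICML}, 2021. arXiv:2006.06519.
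\bibitem[Fibich and Gavish(2011)]{FG11} G.~Fibich and N.~Gavish. Numerical simulations of asymmetric first-price auctions. \emph{Games and Economic Behavior}, 73, 2011.
\bibitem[Filos-Ratsikas et~al.(2021)]{FGHLP21} A.~Filos-Ratsikas, Y.~Giannakopoulos, A.~Hollender, P.~Lazos, and D.~Po\c{c}as. On the complexity of equilibrium computation in first-price auctions. In \emph{EC}, 2021.
\bibitem[Fu and Lin(2020)]{FL20} H.~Fu and T.~Lin. Learning utilities and equilibria in non-truthful auctions. In \emph{NeurIPS}, 2020. Numbering follows the full version of October 2022.
\bibitem[Guo et~al.(2019)]{GHZ19} C.~Guo, Z.~Huang, and X.~Zhang. Settling the sample complexity of single-parameter revenue maximization. In \emph{STOC}, 2019.
\bibitem[Hartline et~al.(2014)]{HHT14} J.~Hartline, D.~Hoy, and S.~Taggart. Price of anarchy for auction revenue. In \emph{EC}, 2014.
\bibitem[Jin and Lu(2022)]{JL22} Y.~Jin and P.~Lu. First price auction is $1-1/e^2$ efficient. In \emph{FOCS}, 2022.
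\bibitem[Jin et~al.(2023)]{JLX23} Y.~Jin, P.~Lu, and T.~Xiao. Learning reserve prices in second-price auctions. In \emph{ITCS}, 2023.
\bibitem[Lebrun(1996)]{Leb96} B.~Lebrun. Existence of an equilibrium in first price auctions. \emph{Economic Theory}, 7, 1996.
\bibitem[Lebrun(1999)]{Leb99} B.~Lebrun. First price auctions in the asymmetric $N$ bidder case. \emph{International Economic Review}, 40, 1999.
\bibitem[Lebrun(2002)]{Leb02} B.~Lebrun. Continuity of the first price auction Nash equilibrium correspondence. \emph{Economic Theory}, 20, 2002.
\bibitem[Lebrun(2006)]{Leb06} B.~Lebrun. Uniqueness of the equilibrium in first-price auctions. \emph{Games and Economic Behavior}, 55, 2006.
\bibitem[Maskin and Riley(2000)]{MR00} E.~Maskin and J.~Riley. Equilibrium in sealed high bid auctions. \emph{Review of Economic Studies}, 67, 2000.
\bibitem[Maskin and Riley(2003)]{MR03} E.~Maskin and J.~Riley. Uniqueness of equilibrium in sealed high-bid auctions. \emph{Games and Economic Behavior}, 45, 2003.
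\bibitem[Shen et~al.(2020)]{SWZ20} W.~Shen, Z.~Wang, and S.~Zuo. Bayesian Nash equilibrium in first-price auction with discrete value distributions. In \emph{AAMAS}, 2020. arXiv:1906.09403.
\end{thebibliography}

\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}
\label{app:prelim}

\subsection{Theorem~\ref{thm:exist} from Its Finite Case}

For finite supports and $r=0$, see \citet{MR00} and \citet{SWZ20}. Approximate a general prior weakly by finitely supported ones, and pass to a weak limit of the equilibrium laws of $(v_i,b_i)$. The limit has no overbidding, and the functions $U_i$ converge uniformly to those of the limit. When ties go to the highest value, the total ex post utility is an upper semicontinuous function of values and bids. Its expectation in the limit is therefore at least $\sum_i\Ex[U_i(v_i)]$. No bid earns more than $U_i(v_i)$, so almost every type earns exactly that. For $r>0$, take an equilibrium for the values $(v_i-r)^+$, add $r$ to the bids, and let the values below $r$ bid $0$.

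\subsection{Proof of Proposition~\ref{prop:structure}}

A bid $t\ge r$ wins with probability at most $x_i(t)$, and any higher bid wins with probability at least $x_i(t)$. So almost every type earns $U_i(v)$. When this is positive, her bid $b$ satisfies $(v-b)x_i(b)=U_i(v)$ and she wins all ties for the highest bid. Two bidders cannot both win all ties, which gives:
\begin{quote}
$(*)$ For each $t$, at most one bidder has positive probability of bidding $t$ with positive utility.
\end{quote}
Optimal bids with positive utility are also monotone in the value. Indeed, if $b_1,b_2$ are optimal for $v_1<v_2$, adding the two optimality inequalities gives $x_i(b_2)\ge x_i(b_1)$, and then $b_2<b_1$ would contradict the optimality of $b_1$.

\paragraph{Parts (b) and (c).}
A type $v>\lb$ has positive utility, since she can bid in $(\lb,v)$. Almost surely $G_i(b_i)>0$, so a bid $b_i\in[r,\lb)$ has $x_i(b_i)=0$. Hence types above $\lb$ bid at least $\lb$. If all $x_i$ vanish on $[r,\lb)$, let $k$ be the bidder in $(*)$ for $t=\lb$, or any bidder if there is none. Both parts follow.

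Otherwise let $k$ be a bidder with $x_k(t)>0$ for some $t\in[r,\lb)$. Then $G_k$ vanishes below $\lb$, and so does $x_i$ for $i\ne k$. All types of bidder $k$ are at least $\lb$ and have positive utility. If $G_k(\lb)>0$, then $(*)$ shows that the other bidders' types above $\lb$ do not bid $\lb$. If $G_k(\lb)=0$, they do not bid $\lb$ because it never wins. This proves (b). By monotonicity, bidder $k$ has optimal pairs $(v,b)$ arbitrarily close to $(w_k,\lb)$, with $b\ge\lb$. Taking limits gives $(w_k-t)x_k(t)\le(w_k-\lb)x_k(\lb)$ on $[r,\lb)$. The left side is positive somewhere, so $w_k>\lb$.

\paragraph{Continuity.}
Suppose $G_i$ has an atom at $t>\lb$. All types bidding near $t$ have utility, and hence $v-b$, bounded below by a positive constant. By $(*)$, no other bidder has an atom at $t$. For $l\ne i$, $x_l$ jumps at $t$, so bidder $l$ does not bid in a small interval $(t-d,t]$. Then $x_i$ is constant there, and bidder $i$ gains by lowering her bid, a contradiction.

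\paragraph{Convexity.}
Suppose $1/Z$ is not convex. Then at some $t>\lb$ a strictly concave quadratic $\ell$ touches it from above: $\ell\ge1/Z$ near $t$, with equality at $t$. Let $A$ be the set of bidders whose bid supports contain $t$. The other $G_l$ are constant near $t$. The set $A$ is nonempty, since otherwise $\ell$ would have a local minimum at $t$. By continuity, for each $i\in A$ the bid $t$ is optimal for some value $a_i>t$. So for $s$ near $t$,
\begin{equation}
\label{eq:touch}
\frac{x_i(s)}{x_i(t)}\le\frac{a_i-t}{a_i-s},\qquad\frac{Z(s)}{Z(t)}\ge\frac{\ell(t)}{\ell(s)}.
\end{equation}
Near $t$, $\prod_{i\in A}x_i$ is a constant multiple of $Z^{|A|-1}$. Hence $(|A|-1)\ln\ell(s)-\sum_{i\in A}\ln(a_i-s)$ has a local minimum at $t$. Put $\alpha=-\frac{\mathrm d}{\mathrm dt}\ln\ell(t)$ and $\alpha_i=1/(a_i-t)$. The first order condition is $\sum_A\alpha_i=(|A|-1)\alpha$, which forces $|A|\ge2$. As $\ell$ is strictly concave, the second order condition gives
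\[
\sum_{i\in A}\alpha_i^2>(|A|-1)\alpha^2=\alpha\sum_{i\in A}\alpha_i.
\]
On the other hand, for $s<t$, \eqref{eq:touch} gives
\[
1\ge\frac{G_i(s)}{G_i(t)}\ge\frac{\ell(t)(a_i-s)}{\ell(s)(a_i-t)}.
\]
Letting $s\uparrow t$ yields $\alpha_i\le\alpha$ for all $i\in A$, a contradiction.

For a bidder $i$, the function $1/x_i$ has a local supporting line at every $t>\lb$. In the support of $G_i$ this follows from the first inequality of \eqref{eq:touch}; elsewhere $1/x_i$ is locally a multiple of $1/Z$. So no strictly concave quadratic touches $1/x_i$ from above, and it is convex. \qed

\subsection{Proof of Proposition~\ref{prop:marginal}}

(a) If $\varphi_i(t)$ is finite, the right tangent of $1/x_i$ at $t$ vanishes at $\varphi_i(t)$, and convexity gives the optimality of $t$. Types $v\le\lb$ bid below $t$. For the other types the claims follow from monotonicity of optimal bids, and from the fact that a type $v>\varphi_i(t)$ gains by raising the bid $t$ slightly. If $\varphi_i(t)=\infty$, then $x_i$ is constant on $[t,\infty)$ and no pair in $\Gamma_i$ has $b>t$.

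(b) Each $\lambda_i$ is the sum over $l\ne i$ of the nonnegative numbers $\partial^+\ln G_l$.

(c) Let $t\in(\lb,\ub)$. If $G_i(t)<1$, then $\varphi_i(t)\le1$ by (a). Some bidder has $G_i(t)<1$, so $\varphi_0(t)\le1$ by (b). If $G_i(t)=1$, then $\varphi_i(t)=\varphi_0(t)$. Since also $w_k\le1$, the function $(1-t)\bar x_i(t)$ is nondecreasing on $[r,\ub]$. Finally, $\frac{1-s}{1-s+d}\le1-d$ for $0<d\le s$. \qed

\section{Missing Proofs from Section~\ref{sec:main}}

\subsection{Upper Bound: Proof of Lemma~\ref{lem:compare}}
\label{app:compare}

Let $\eta=\zeta/\gamma\le c\mu^3$. All constants in $O(\cdot)$ are absolute, and $c$ is small compared with them. Let $\bE$ be the distribution that both equilibria fit, and let $Q_i,Q_i'$ be as in Definition~\ref{def:fit}. The definition of $\Gamma_i$ gives
\begin{equation}
\label{eq:bottom}
Q_i\ge E_i\quad\text{for all bidders } i,\qquad Q_i(\lb)=E_i(\lb)\quad\text{for } i\ne k.
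\end{equation}
Wherever $\varphi_i(t)$ is defined, we also have
\begin{equation}
\label{eq:sandwich}
E_i(\varphi_i(t)-)\le Q_i(t)\le E_i(\varphi_i(t)).
\end{equation}
For $t>\lb$ this is Proposition~\ref{prop:marginal}(a). Where we extended $\varphi_k$ below $\lb$, it holds because $E_k(w_k-)=Q_k(t)=0$. The same statements hold for $\sigma'$. Consequently,
\begin{equation}
\label{eq:order}
Q_i(s)<Q_i'(t)\quad\Longrightarrow\quad\varphi_i(s)\le\min\{1,\varphi_i'(t)\},
\end{equation}
and likewise with the two equilibria exchanged.

\subsubsection{A Constant Shift}

\begin{lemma}
\label{lem:shift}
If $t_1>\lb'$ and $Z'(t_1)\ge\mu$, then $\bar x_i(t_1+\mu)>(1-\frac\mu2)\,x_i'(t_1)$ for some bidder $i$.
\end{lemma}

\begin{proof}
We may assume $t_1<1$. Define
\[
X_i(t)=\frac{\bar x_i(t+\mu)}{x_i'(t)},\qquad X(t)=\max_{i\in[n]}X_i(t),\qquad\rho_l(t)=\frac{Q_l(t+\mu)}{Q_l'(t)}.
\]
Suppose $X(t_1)\le1-\mu/2$. Let $t_*$ be the infimum of those $t\in(\lb',t_1]$ for which
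\begin{equation}
\label{eq:boot}
X\le1-\mu/4\quad\text{and}\quad Z'\ge\gamma/2\qquad\text{on }[t,t_1].
\end{equation}
The numerators of the $X_i$ are nondecreasing, and their denominators and $Z'$ are continuous above $\lb'$. So if both inequalities are strict at a point above $\lb'$, they also hold slightly to its left. In particular $t_*<t_1$. We will prove the stronger bounds $Z'\ge\gamma$ and $X\le1-\mu/3$ on $J=(t_*,t_1]$.

On $J$, the fit gives, for every bidder $i$,
\begin{equation}
\label{eq:prod}
\prod_{l\ne i}\rho_l\le X_i+O(\eta)\le1-\mu/5.
\end{equation}
It also gives $X_i\le\prod_{l\ne i}\rho_l+O(\eta)$ wherever $\rho_i>0$, because there $\bar x_i(t+\mu)=x_i(t+\mu)$.

\emph{Step 1: $Z'$ decays slowly.}
By \eqref{eq:prod}, at each $t\in J$ at least two bidders $l$ have $\rho_l(t)<1$. For each of them, \eqref{eq:sandwich} and \eqref{eq:bottom} give
\[
E_l(\varphi_l'(t))\ge Q_l'(t)>Q_l(t+\mu)\ge E_l(t+\mu).
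\]
Thus $\varphi_l'(t)>t+\mu$, and Proposition~\ref{prop:marginal}(b) yields $\lambda_0'\le2/\mu$ on $J$. Hence $Z'\ge\mu e^{-2/\mu}$ on $J$. As $Z'\ge Z'(r')$ too, we get $Z'\ge\gamma$.

\emph{Step 2: one bidder.}
For $t\le u$ in $J$, we claim that
\begin{equation}
\label{eq:driftA}
\rho_l<1\text{ on }(t,u)\quad\Longrightarrow\quad X_l(t)\le e^{-\mu(u-t)}X_l(u).
\end{equation}
Assume $X_l(t)>0$, so that $\ln X_l$ is continuous on $[t,u]$. For $y\in(t,u)$ with $y+\mu\ne\lb$, put $a=\varphi_l(y+\mu)$. By \eqref{eq:order}, $a\le\min\{1,\varphi_l'(y)\}$. The claim follows from
\[
\partial^+\ln X_l(y)\ge\frac1{a-y-\mu}-\frac1{a-y}\ge\mu.
\]

\emph{Step 3: all bidders together.}
Let $S=\sup_JX$. Fix $u\in J$ and let $u_1=\min\{u+\mu^2/20,t_1\}$. Some bidder $l$ has $\rho_l<1$ throughout $[u,u_1]$. Otherwise, monotonicity would give $Q_l(u_1+\mu)\ge Q_l'(u)$ for every $l$, and then by Step 1
\[
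\prod_l\rho_l(u_1)\ge\prod_l\frac{Q_l'(u)}{Q_l'(u_1)}\ge e^{-\mu/10}-O(\eta).
\]
This contradicts \eqref{eq:prod}, applied to a bidder $i$ with $\rho_i(u_1)<1$. For the bidder $l$ just found, \eqref{eq:prod} and \eqref{eq:driftA} give
\begin{equation}
\label{eq:allA}
\prod_j\rho_j(u)\le X_l(u)+O(\eta)\le\max\{1-\mu/2,\ e^{-\mu^3/20}S\}+O(\eta).
\end{equation}

\emph{Step 4: closing the argument.}
Fix $t\in J$ and a bidder $i$. If $\rho_i<1$ on $[t,t_1]$, then $X_i(t)\le1-\mu/2$ by \eqref{eq:driftA}. Otherwise let $u$ be the smallest point of $[t,t_1]$ with $\rho_i(u)\ge1$, which exists by right continuity. Then
\[
X_i(t)\le X_i(u)\le\prod_j\rho_j(u)+O(\eta).
\]
With \eqref{eq:allA}, we obtain $S\le\max\{1-\mu/2,e^{-\mu^3/20}S\}+O(\eta)$. Since $\eta\le c\mu^3$, this forces $S\le1-\mu/3$.

By right continuity, both inequalities in \eqref{eq:boot} are strict at $t_*$. Hence $t_*=\lb'$, and \eqref{eq:prod} holds there. But by \eqref{eq:bottom}, every bidder $l$ other than the anchor of $\sigma'$ has $Q_l'(\lb')=E_l(\lb')\le Q_l(\lb'+\mu)$. This contradicts \eqref{eq:prod}.
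\end{proof}

\begin{corollary}
\label{cor:slack}
Let $t>\lb'$ satisfy $Z'(t)\ge\mu$, and let $s\in[\lb,\ub]$ satisfy $s\ge t+2\mu$. Then some bidder $i$ has $\bar x_i(t+\mu)>0$ and
\[
\prod_{l\ne i}Q_l(s)\ge(1+\mu/3)\prod_{l\ne i}Q_l'(t).
\]
\end{corollary}

\begin{proof}
Take $i$ from Lemma~\ref{lem:shift}. By Proposition~\ref{prop:marginal}(c), $x_i(s)\ge\bar x_i(t+\mu)/(1-\mu)\ge(1+\mu/2)x_i'(t)$. The errors in the fit are at most $\zeta\le\eta\,x_i'(t)$.
\end{proof}

\subsubsection{A Growing Shift}

For $s\in[\lb,\ub]$ with $Z(s)>0$, let
\[
\psi(s)=s-2\mu Z(s)^{-1-\mu}.
\]
This function is continuous and strictly increasing. The set
\[
I=\{s\in(\lb,\ub]:\ \psi(s)>\lb',\ Z'(\psi(s))\ge\mu\}
\]
is either empty or an interval containing $\ub$. On $I$ we have $\psi>0$, and hence $Z>2\mu$.

\begin{lemma}
\label{lem:grow}
For $s\in I$ and $0\le i\le n$, $x_i(s)\ge(1-\mu)\,x_i'(\psi(s))$.
\end{lemma}

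\begin{proof}
Now let $Y_i(s)=x_i(s)/x_i'(\psi(s))$ and $\rho_l(s)=Q_l(s)/Q_l'(\psi(s))$. On $I$, the numerator and denominator of $Y_i$ are at least $\mu\ge\gamma$, so
\[
\prod_{l\ne i}\rho_l=e^{\pm O(\eta)}\,Y_i\qquad(0\le i\le n).
\]
Also $Y_i(\ub)\ge1$. Let $S>0$ be the infimum of $Y_i(s)$ over $s\in I$ and $i\in[n]$.

\emph{Step 1: one bidder.}
For $s\le u$ in $I$, we claim that
\begin{equation}
\label{eq:driftB}
\rho_l>1\text{ on }(s,u)\quad\Longrightarrow\quad Y_l(s)\ge Y_l(u)\,\big(Z(u)/Z(s)\big)^{\mu^2}.
\end{equation}
At $y\in(s,u)$, put $a=\varphi_l(y)\le1$ and $d=y-\psi(y)\ge2\mu$. By \eqref{eq:order}, $\varphi_l'(\psi(y))\le a$. Moreover, $\partial^+\psi(y)=1+(1+\mu)d\lambda_0(y)$, $\lambda_0(y)\ge1/(a-y)$, and $a-y+d\le1$. Therefore
\[
\partial^+\ln Y_l(y)\le\frac1{a-y}-\frac{1+(1+\mu)d\lambda_0(y)}{a-y+d}\le-\frac{\mu d\lambda_0(y)}{a-y+d}\le-\mu^2\lambda_0(y).
\]
Integrating proves the claim.

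\emph{Step 2: all bidders together.}
Fix $s\in I$, and let $u$ be the largest point of $[s,\ub]$ with $Z(u)\le e^{\mu/5}Z(s)$. Some bidder $l$ has $\rho_l>1$ throughout $[s,u]$. Otherwise $Q_l(s)\le Q_l'(\psi(u))$ for every $l$, and so for every bidder $i$,
\[
\prod_{l\ne i}\rho_l(u)\le\prod_l\frac{Q_l(u)}{Q_l(s)}\le e^{\mu/5+O(\eta)}<1+\mu/3.
\]
This contradicts Corollary~\ref{cor:slack} at the points $\psi(u)$ and $u$. Either $u=\ub$ or $Z(u)=e^{\mu/5}Z(s)$. So \eqref{eq:driftB}, for the bidder $l$ just found, gives
\begin{equation}
\label{eq:allB}
Y_0(s)\ge e^{-O(\eta)}Y_l(s)\ge e^{-O(\eta)}\min\{1,e^{\mu^3/5}S\}.
\end{equation}

\emph{Step 3: closing the argument.}
Fix $s\in I$ and a bidder $i$. If $\rho_i>1$ on $[s,\ub]$, then $Y_i(s)\ge1$ by \eqref{eq:driftB}. Otherwise, at the smallest $u\ge s$ with $\rho_i(u)\le1$, we have $Y_i(s)\ge Y_i(u)\ge e^{-O(\eta)}Y_0(u)$. With \eqref{eq:allB}, this shows $S\ge e^{-O(\eta)}\min\{1,e^{\mu^3/5}S\}$. As $\eta\le c\mu^3$, we get $S\ge e^{-O(\eta)}$, and then $Y_0\ge e^{-O(\eta)}$ by \eqref{eq:allB}. Both bounds exceed $1-\mu$.
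\end{proof}

\subsubsection{Completing the Proof of Lemma~\ref{lem:compare}}

Let $z=Z'(t)$. We may assume $z>5\mu$, since $x_i=1$ on $[1,\infty)$. By right continuity we may also assume $t>\lb'$. It suffices to find $s\in[\lb,\ub]$ with
\begin{equation}
\label{eq:goal}
s\le t+4\mu/z\qquad\text{and}\qquad x_i(s)\ge(1-\mu)x_i'(t)\quad(0\le i\le n).
\end{equation}
Indeed, either $s+\mu\ge\ub$ or Proposition~\ref{prop:marginal}(c) applies, and in both cases $x_i(s+\mu)\ge x_i'(t)$.

If $t\ge\psi(\ub)=\ub-2\mu$, take $s=\ub$.

If $t=\psi(s)$ for some $s\in(\lb,\ub]$, then $s\in I$, and Lemma~\ref{lem:grow} gives the second part of \eqref{eq:goal}. In particular $Z(s)\ge(1-\mu)z$. Since $Z(s)^{-\mu}\le\mu^{-\mu}\le\frac32$, we get $s-t\le3\mu/Z(s)\le4\mu/z$.

In the remaining case, $Z(\lb)>0$ and $t\le t_0:=\psi(\lb)$. We take $s=\lb$. Letting $s\downarrow\lb$ in the previous case, or using the first case if $\lb=\ub$, gives
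\[
x_i(\lb)\ge(1-\mu)x_i'(t_0)\ge(1-\mu)x_i'(t),\qquad(\lb-t_0)Z'(t_0)\le4\mu.
\]
Apply Corollary~\ref{cor:slack} at the points $t_0$ and $\lb$. Since $t_0+\mu<\lb$, the bidder it provides is the anchor $k$ of $\sigma$. So some $l\ne k$ has $Q_l'(t_0)<Q_l(\lb)=E_l(\lb)$, and \eqref{eq:sandwich} gives $a:=\varphi_l'(t_0)\le\lb$. By Proposition~\ref{prop:marginal}(a),
\[
\frac{Z'(t)}{Z'(t_0)}\le\frac{x_l'(t)}{x_l'(t_0)}\le\frac{a-t_0}{a-t}\le\frac{\lb-t_0}{\lb-t}.
\]
Hence $(\lb-t)z\le4\mu$, which proves \eqref{eq:goal}. \qed

\subsection{Lower Bound: Proof of Proposition~\ref{prop:smooth}}
\label{app:smooth}

Let $F_2(v)=2v$ on $[0,\frac14]$ and $F_2(v)=\frac1{4-8v}$ on $[\frac14,\frac38]$. For $\tau\in[0,\frac12]$, let bidder 1's value be uniform on $[0,\frac12]$ with probability $\tau$, and uniform on $[\frac12,1]$ otherwise. Both densities are nondecreasing on their supports and at most $8$.

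When $\tau=0$, it is an equilibrium for bidder 1 to bid $\frac38$ and bidder 2 to bid her value. Indeed, $(\frac12-t)F_2(t)\le\frac18$, and so $(v-t)F_2(t)\le v-\frac38$ for $v\ge\frac12$. The revenue is $\frac38$.

Now let $\tau>0$ and take any equilibrium. Since $G_i\ge F_i$, we have $\lb=0$. Both $G_i$ are strictly increasing on $(0,\ub)$ by Proposition~\ref{prop:marginal}(c), so $\ub\le\frac38$. By Proposition~\ref{prop:marginal}(a), $F_i(\varphi_i(t))=G_i(t)<1$ on $(0,\ub)$. The revenue is $\frac38-\Lambda$, where
\[
\Lambda=\int_0^{3/8}G_1G_2\dd t\ \ge\ \tfrac38-\ub.
\]
We show that $\Lambda\ge1/(128\ln(3/\tau))$. We may assume $\Lambda<\frac18$.

As $F_1(v)\ge2v-1$, we have $\varphi_1\le(1+G_1)/2$ on $(0,\ub)$. So for $t\in[\frac14,\ub)$,
\[
\partial^+\ln G_2(t)=\frac1{\varphi_1(t)-t}\ge\frac1{1/2-t}-32\,G_1(t).
\]
The same lower bound holds on $[\ub,\frac38]$, where it is negative. On $[\frac14,\frac38]$ we have $G_2\ge\frac12$, so $G_1$ integrates to at most $2\Lambda$ there. The derivative of $\ln F_2$ on this interval is $\frac1{1/2-t}\ge4$. Integrating from $t\in[\frac14,\ub)$ to $\frac38$ thus gives
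\[
4(\varphi_2(t)-t)\le\ln F_2(\varphi_2(t))-\ln F_2(t)=\ln G_2(t)-\ln F_2(t)\le64\Lambda.
\]
Hence $\partial^+\ln G_1\ge1/(16\Lambda)$ on $[\frac14,\ub)$, and
\[
\frac\tau2=F_1(\tfrac14)\le G_1(\tfrac14)\le\exp\Big(-\frac{1/8-\Lambda}{16\Lambda}\Big).
\]
The bound on $\Lambda$ follows. For small $\eps$ and $\tau=3e^{-1/(300\eps)}$, the two priors have revenues more than $2\eps$ apart and total variation distance $\tau$. Distinguishing them takes at least $1/(3\tau)$ samples. \qed

\end{document}
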